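\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\cJ{\mathcal{J}} \def\cA{\mathcal{A}}

\begin{document}

\begin{center}
{\LARGE Phantom Black Holes in Equilibrium\\[2mm] in Einstein-Maxwell-Dilaton Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} Abstract \end{center}
We extend the classification of static, electrically charged phantom black holes with non-degenerate horizons beyond spherical symmetry. A single black hole is shown to be necessarily spherical. For any number $N$ of black holes on an axis, the general solution is given in closed form in terms of two symmetric $N\times N$ matrices. We then find, for all couplings, the values of $N$ for which equilibrium without struts is possible. With a normal Maxwell field only $N=1$ occurs. With a phantom Maxwell field every $N$ occurs if the dilaton is phantom or has coupling $\lambda^2<1$. For a normal dilaton, only $N\le2$ occurs at $\lambda^2=1$, and only $N=1$ at $\lambda^2>1$. The new solutions include regular non-extremal binaries of positive mass at arbitrary separation.

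\section{Introduction}

Einstein-Maxwell-dilaton (EMD) theory is the simplest model of the scalar and vector fields found in string and Kaluza-Klein compactifications. Its spherical black holes were obtained in \cite{GM}. With the normal signs of the kinetic terms, they are the only static, asymptotically flat, purely electric black holes with non-degenerate horizons \cite{MS}. In particular, several such holes cannot be in equilibrium. The proof rests on the positive mass theorem, and does not carry over when the dilaton or the Maxwell field is phantom, that is, has a kinetic term of reversed sign.

Phantom black holes were introduced by Gibbons and Rasheed \cite{GR}. Cl\'ement, Fabris and Rodrigues \cite{CFR} found the general static, spherically symmetric solution and classified its black holes. Nozawa \cite{Noz} re-examined these solutions in all dimensions, and showed that some of them have parallelly propagated curvature singularities. Multicenter solutions were built in \cite{ACFR} from null geodesics of the target space. They have conformally flat spatial sections and vanishing temperature. Uniqueness theorems are available for phantom wormholes \cite{LNY}.

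For non-extremal black holes, the EMD diholes of \cite{ET} need a strut. Han, Khuri, Weinstein and Xiong \cite{HKWX} recently showed that struts are unavoidable for stationary axisymmetric configurations in vacuum and, under an analyticity hypothesis at the axis, in electrovacuum, apart from the Majumdar-Papapetrou family. Balance has been achieved by combining an electric and a magnetic hole in Kaluza-Klein theory \cite{CT}, or numerically by adding self-interacting scalar hair \cite{HR}. To our knowledge, the balance problem for non-extremal black holes has not been solved in the phantom EMD theories.

Here we remove the assumption of spherical symmetry from the classification of \cite{CFR}, for static, asymptotically flat, purely electric solutions with $N$ smooth non-degenerate horizons. Let $\lambda$ be the dilaton coupling, and let $\eta_1$ and $\eta_2$ be the signs of the dilaton and Maxwell terms, at least one of them being $-1$ (phantom). We prove the following.
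\begin{enumerate}
\item If all the horizons have the same electric potential, in particular if $N=1$, the solution is a single spherical black hole. No spatial symmetry is assumed here.
\item With axial symmetry, and allowing struts, the general solution for every $N$ is (\ref{sol}) below.
\item Axisymmetric solutions without struts exist exactly for the following values of $N$:
\begin{center}
\begin{tabular}{ll}
$\eta_2=+1$: & $N=1$;\\
$\eta_2=-1$, $\eta_1\lambda^2>1$: & $N=1$;\\
$\eta_2=-1$, $\eta_1\lambda^2=1$: & $N=1,2$;\\
$\eta_2=-1$, $\eta_1\lambda^2<1$: & every $N\ge1$.
\end{tabular}
\end{center}
In the last two cases, two black holes can be balanced for any lengths and separation of their horizon rods.
\end{enumerate}

Section 2 derives the general axisymmetric solution. The balanced black holes are constructed in section 3. Section 4 proves the non-existence and uniqueness statements, and section 5 contains the conclusions.

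\section{General solution}

\subsection{Field equations and boundary conditions}

We use the action and conventions of \cite{CFR},
\be
\mathcal{S}=\int d^4x\sqrt{-g}\left[\mathcal{R}-2\eta_1(\nabla\varphi)^2+\eta_2e^{2\lambda\varphi}F^{\mu\nu}F_{\mu\nu}\right],
\ee
and put
\be
\lambda_\pm=1\pm\eta_1\lambda^2,\qquad \delta=-\eta_2\lambda_+ .
\ee
Purely magnetic solutions follow from electric ones by duality. For $dS^2=e^{2\gamma}dt^2-e^{-2\gamma}h$, $F=dA\wedge dt$ and $\omega=\gamma-\lambda\varphi$, the field equations on the three-metric $h$ are \cite{ACFR}
\begin{gather}
\Delta\gamma=\eta_2e^{-2\omega}|\nabla A|^2,\quad
\Delta(\varphi+\eta_1\lambda\gamma)=0,\quad
\nabla\cdot(e^{-2\omega}\nabla A)=0,\label{fe}\\
{\rm Ric}(h)=2\sigma,\qquad
\sigma=d\gamma^2+\eta_1d\varphi^2-\eta_2e^{-2\omega}dA^2 .\label{sigma}
\end{gather}
With axial symmetry we take $h=e^{2\nu}(d\rho^2+dz^2)+\rho^2d\theta^2$. The operators in (\ref{fe}) become those of flat space, and (\ref{sigma}) becomes
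\be\label{nu}
\nu_\rho=\rho(\sigma_{\rho\rho}-\sigma_{zz}),\quad
\nu_z=2\rho\sigma_{\rho z},\quad
\nu_{\rho\rho}+\nu_{zz}=-(\sigma_{\rho\rho}+\sigma_{zz}).
\ee

The horizons are rods $[a_i,b_i]$ on $\rho=0$, with $a_1<b_1<\dots<a_N<b_N$. The axis segment between rods $j$ and $j+1$ will be called gap $j$. Gaps $0$ and $N$ are the semi-infinite segments. Let $r_k=\sqrt{\rho^2+(z-k)^2}$. The Israel-Khan vacuum solution \cite{IK} with these rods has $\gamma=U$ and $\nu=\nu_0$, where
\be\label{U}
e^{2U}=\prod_i\frac{r_{a_i}-z+a_i}{r_{b_i}-z+b_i}\,.
\ee
On gap $j$, $e^{\nu_0}$ takes the constant value
\be\label{D0}
D_j^0=\prod_{i\le j<l}\left[1-\frac{(b_i-a_i)(b_l-a_l)}{(a_l-a_i)(b_l-b_i)}\right],
\ee
and $0<D_j^0<1$ for $1\le j\le N-1$.

Near a rod end $k$, let $\zeta=\pm(z-k)$ be positive on the side of the gap, and put $x^2=(r_k-\zeta)/2$, $y^2=(r_k+\zeta)/2$. The axis is $x=0$ and the horizon is $y=0$. We call a function \emph{regular} if it is smooth for $\rho>0$, smooth in $(x^2,y^2)$ near the rod ends, and smooth in $(\rho^2,z)$ near the other points of $\rho=0$. Near the interior of a rod, $U-\ln\rho$ and $\nu_0-\ln\rho$ are regular. Near an end, $e^{2U}/y^2$ and $e^{2\nu_0}(x^2+y^2)/y^2$ are regular and positive.

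An \emph{$N$-hole configuration} is a solution such that:
\begin{itemize}
\item $f\equiv\gamma-U$, $\varphi$, $A$ and $\nu-\nu_0$ are regular;
\item $A$ takes a constant value $A_i$ on rod $i$;
\item at infinity $\nu\to0$, while $f,\varphi,A$ are $O(r^{-1})$ with gradients $O(r^{-2})$.
\end{itemize}
This is the usual description in Weyl coordinates (see \cite{W}) of an exterior region $\mathbb{R}^3$ minus $N$ balls with smooth bifurcate horizons, and we adopt it as our definition. It includes a hypothesis on the topology, which is not automatic with phantom matter.

By (\ref{nu}), $\nu$ has a constant value $\nu_j$ on gap $j$, which vanishes on the two semi-infinite gaps. A bounded gap carries a strut with force $(e^{-\nu_j}-1)/4$ \cite{W}, so $\nu_j<0$ means attraction. We call the configuration \emph{balanced} if $\nu$ vanishes on every gap.

A balanced configuration is smooth on and outside the horizons. Indeed, on a rod (\ref{nu}) reduces to $\nu_z=2\gamma_z$, so the surface gravity $\kappa=\lim_{\rho\to0}\rho^{-1}e^{2\gamma-\nu}$ is a positive constant. Near a rod end
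\be
dS^2=g_1\kappa^2y^2dt^2-g_0(dx^2+dy^2)-g_2x^2d\theta^2,
\ee
with $g_0,g_1,g_2$ regular and positive, $g_1=g_0$ on $y=0$, and $g_2=g_0$ on $x=0$. This metric, the dilaton, and the potential $(A-A_i)dt$ are smooth in the coordinates $x(\cos\theta,\sin\theta)$ and $y(\cosh\kappa t,\sinh\kappa t)$. The same argument applies at the other points of the axis and of the horizons.

The function $\varphi+\eta_1\lambda f$ is bounded, is harmonic off the rods, and vanishes at infinity. Line segments are removable for bounded harmonic functions in $\mathbb{R}^3$, so this function vanishes. Therefore
\be\label{red}
\varphi=-\eta_1\lambda f,\quad \omega=U+\lambda_+f,\quad
\sigma=dU^2+df\,d(U+\omega)-\eta_2e^{-2\omega}dA^2 .
\ee
Such a splitting into a harmonic function and a two-dimensional sigma model was used in \cite{ET,Noz}. We collect the fields in the matrix
\be\label{G}
G=e^{-\lambda_+f}\begin{pmatrix}e^{2\omega}+\delta A^2&\delta A\\A&1\end{pmatrix},\qquad \det G=e^{2U}.
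\ee
Its current is
\be\label{cur}
\cJ=G^{-1}dG=
\begin{pmatrix}1&0\\-A&1\end{pmatrix}
\begin{pmatrix}dU+d\omega&\delta e^{-2\omega}dA\\dA&dU-d\omega\end{pmatrix}
\begin{pmatrix}1&0\\A&1\end{pmatrix}.
\ee
Given (\ref{red}), the equations (\ref{fe}) imply
\be\label{chiral}
(\rho\cJ_\rho)_\rho+(\rho\cJ_z)_z=0 .
\ee
For $\lambda_+\ne0$ they follow conversely from the second column of (\ref{chiral}). Also $\frac14\tr\cJ^2=dU^2+\frac12\lambda_+(\sigma-dU^2)$. Hence $\hat\nu=\nu_0+\frac12\lambda_+(\nu-\nu_0)$ obeys
\be\label{nuhat}
(\partial_\rho+i\partial_z)\hat\nu=\frac\rho4\tr(\cJ_\rho+i\cJ_z)^2 .
\ee

\subsection{The matrix solution}

Take a real symmetric $N\times N$ matrix $X$ and two vectors $u,v\in\mathbb{R}^N$, and define
\be
C=uu^T+\delta\,vv^T,\qquad Y=X+C .
\ee
Let $a_i$ and $b_i$ be the eigenvalues of $X$ and $Y$ in increasing order, with orthonormal eigenvectors $e_i$ and $e_i'$. Assume that they interlace as rod ends do. With positive square roots, put
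\be
R_X=\sqrt{\rho^2+(z-X)^2},\quad R_Y=\sqrt{\rho^2+(z-Y)^2},\quad S=R_X+R_Y+C .
\ee
Let $S_0$ be the same matrix for the neutral data $(X,u_0,0)$ with the same rods. These data exist: take $(e_i\cdot u_0)^2$ to be minus the residue of $\prod_l(k-b_l)/(k-a_l)$ at $k=a_i$, which is positive by interlacing. We claim that
\be\label{sol}
\boxed{\;\begin{gathered}
H=1-2\delta\,v^TS^{-1}v,\qquad A=-2H^{-1}v^TS^{-1}u,\qquad f=-\frac{\ln H}{\lambda_+},\\
\gamma=U+f,\qquad \varphi=-\eta_1\lambda f,\qquad
\nu=\nu_0+\frac2{\lambda_+}\ln\frac{\det S}{\det S_0}
\end{gathered}\;}
\ee
solves the field equations wherever $H>0$. For $\lambda_+=0$ the formulas are understood as limits. This is a multi-soliton solution \cite{BZ}. Determinant formulas for electrostatic solitons go back to \cite{BMA}, and matrix forms of Ernst solitons appear in \cite{DM}. We verify the present form directly.

Let $V$ be the $2\times N$ matrix with rows $u^T,v^T$, and let $W=(u,\delta v)$, so that $C=WV$. The matrices
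\be
\alpha=R_X+(z-X),\qquad \beta=R_Y-(z-Y)
\ee
are positive definite for $\rho>0$, and so is $S=\alpha+\beta$. Moreover
\be\label{Sp}
S'\equiv S-2C=\rho^2(\alpha^{-1}+\beta^{-1}),\qquad
\rho^2S'^{-1}=\beta S^{-1}\alpha=\alpha S^{-1}\beta .
\ee
Consider
\be\label{Gmat}
G=I-2VS^{-1}W .
\ee
Its determinant is $\det S'/\det S=\rho^{2N}/(\det\alpha\det\beta)=e^{2U}$. So it is the matrix (\ref{G}) of the fields (\ref{sol}).

From $GVS'^{-1}=VS^{-1}$ we get
\be
\cJ=2VS'^{-1}\,dS\,S^{-1}W .
\ee
We have $\alpha_\rho=\rho R_X^{-1}$, $\alpha_z=\alpha R_X^{-1}$, $\beta_\rho=\rho R_Y^{-1}$ and $\beta_z=-\beta R_Y^{-1}$. Using $2R_X=\alpha+\rho^2\alpha^{-1}$ and $2R_Y=\beta+\rho^2\beta^{-1}$, these give
\be
S_\rho=\rho(\alpha^{-1}\alpha_z-\beta^{-1}\beta_z),\qquad
S_z=-\rho(\alpha^{-1}\alpha_\rho-\beta^{-1}\beta_\rho).
\ee
The matrix $Z=\alpha S^{-1}$ satisfies $dZ=(\beta S^{-1}d\alpha-\alpha S^{-1}d\beta)S^{-1}$. With (\ref{Sp}) we obtain $\rho\cJ_\rho=2VZ_zW$ and $\rho\cJ_z=-2VZ_\rho W$, which proves (\ref{chiral}).

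Next we show that the solution of (\ref{nuhat}) vanishing at infinity is
\be\label{tau}
e^{2\hat\nu}=\frac{\det S\,\det S'}{4^N\det R_X\det R_Y}
=\frac{e^{2U}(\det S)^2}{4^N\det R_X\det R_Y}\,.
\ee
Write $\partial=\partial_\rho+i\partial_z$, and put $p=\rho(\alpha+i\rho)^{-1}$, $q=\rho(\beta-i\rho)^{-1}$ and $K=p+q$. Then
\begin{gather*}
\partial S=2K,\qquad \rho R_X^{-1}\partial R_X=2(p^2+ip),\qquad \rho R_Y^{-1}\partial R_Y=2(q^2-iq),\\
\rho S^{-1}=qK^{-1}p,\qquad \rho S'^{-1}=(1+iq)K^{-1}(1-ip).
\end{gather*}
With $\tilde q=KqK^{-1}$, it follows that $\rho KS^{-1}=\tilde qp$ and $\rho K(S'^{-1}-S^{-1})=1+i(\tilde q-p)$. Since $2S^{-1}CS'^{-1}=S'^{-1}-S^{-1}$, the right side of (\ref{nuhat}) is
\be
\rho^{-1}\tr[1+i(\tilde q-p)]^2=\rho^{-1}\tr\left[1+2i(q-p)-p^2-q^2+2\tilde qp\right].
\ee
Differentiating the first expression in (\ref{tau}) gives
\be
\partial\hat\nu=\rho^{-1}\tr\left[1+i(\tilde q-p)+2\tilde qp-(p^2+ip)-(q^2-iq)\right],
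\ee
which is the same. For the neutral data $G={\rm diag}(e^{2U},1)$ and $\hat\nu=\nu_0$. Thus $e^{\hat\nu-\nu_0}=\det S/\det S_0$, which is the last equation (\ref{sol}).

The limit $\lambda_+\to0$ at fixed $(X,u,v)$ exists, and solves the field equations by continuity. To see this, note that $f\to-2\eta_2v^TS^{-1}v$. Also, $\det S/\det S_0$ is a rational function of the $r_{a_i},r_{b_i}$ whose coefficients are analytic in $\delta$, and it is identically $1$ for $\delta=0$. Its logarithm divided by $\delta$ therefore remains an analytic function of the $r_{a_i},r_{b_i}$ at $\delta=0$.

At infinity $S=2r+O(1)$. The mass and charge, defined by $\gamma\simeq-M/r$ and $A\simeq-Q/r$, are
\be\label{MQ}
M=\tfrac12\left(|u|^2+\eta_2\lambda_-|v|^2\right),\qquad Q=u\cdot v .
\ee
For $N=1$ we recover the non-degenerate ($m=n=1$) cosh, linear and sinh black holes of \cite{GR,CFR}, with $r_+=u^2$ and $r_-=-\delta v^2$.

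\subsection{Regularity}

On $\rho=0$ we have
\be\label{axisS}
S=2(z-X)_++2(Y-z)_+,\qquad S'=2(X-z)_++2(z-Y)_+,
\ee
where $(\cdot)_+$ is the positive part. Define
\be\label{Dj}
D_j=\left[\det(e_1,\dots,e_j,e'_{j+1},\dots,e'_N)\right]^2 .
\ee
On gap $j$, including its ends,
\[
\det S=2^ND_j\prod_{i\le j}(z-a_i)\prod_{l>j}(b_l-z).
\]
Inserting this in (\ref{tau}) gives $e^{\hat\nu}=D_j$ there. For the neutral data $D_j=D_j^0$. Hence
\be\label{strut}
\nu_j=\ln D_j^0+\frac2{\lambda_+}\ln\frac{D_j}{D_j^0}\,.
\ee
For $\lambda_+\neq0$ the balance conditions are therefore
\be\label{bal}
D_j=(D_j^0)^{\lambda_-/2},\qquad j=1,\dots,N-1 .
\ee

We call the data $(X,u,v)$ \emph{admissible} if the eigenvalues interlace, all $D_j>0$, and $H>0$ on the rods. Admissible data define an $N$-hole configuration, as we now check.

The entries of $S$ are regular. By (\ref{axisS}), on rod $i$ the range of $S$ contains $e_1,\dots,e_i,e'_{i+1},\dots,e'_N$. So $D_j>0$ for all $j$ makes $S$ invertible on the whole closed half-plane, and $G$ and $\nu-\nu_0$ are regular.

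If $\delta\le0$, then $H\ge1$ everywhere. If $\delta>0$, the matrix $G$ is self-adjoint for the positive form $T={\rm diag}(1,\delta)$, is invertible off the rods, and tends to $I$. It is therefore positive off the rods, and so is $H$. In both cases $f$ and $A$ are regular.

Finally, choose $w_i\ne0$ orthogonal to $e'_1,\dots,e'_{i-1},e_{i+1},\dots,e_N$. On rod $i$ we have $S'w_i=0$, that is $Sw_i=2WVw_i$. Thus $Vw_i\ne0$ and $GVw_i=0$. The second row of this equation shows that $A$ is constant on the rod, with $A_i=-v\cdot w_i/u\cdot w_i$.

For $\delta>0$ the condition on $H$ can be made explicit. On a rod $G$ is positive semi-definite, and it has rank one because $\det G$ vanishes only to first order in $\rho^2$ or $y^2$. So $H=0$ only if the kernel is spanned by $(0,1)^T$. Hence
\be\label{Hcond}
H>0\ \hbox{on rod }i\quad\Longleftrightarrow\quad u\cdot w_i\ne0 .
\ee
A rotation of the pair $(u,\sqrt\delta\,v)$ leaves $Y$ and the $D_j$ unchanged, and all but finitely many rotations satisfy (\ref{Hcond}).

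\subsection{Completeness}

We now prove that every $N$-hole configuration arises from admissible data. The method is to integrate the linear system of \cite{BZ} along the boundary of the half-plane, as in \cite{NM}.

Fix a real $k$ inside gap $j$. Put $c=(k-z)/r_k$, $*d\rho=dz$ and $*dz=-d\rho$, and consider
\be
d\Psi=\Psi\cA,\qquad \cA=\frac12\left[(1-c)\cJ-\frac\rho{r_k}*\cJ\right].
\ee
We have $d\cJ=-\cJ\wedge\cJ$, $d(\rho*\cJ)=0$, $dc=\rho*d(1/r_k)$ and $\cA\wedge\cA=\frac12(1-c)\cJ\wedge\cJ$. These give $d\cA+\cA\wedge\cA=0$. Since $\cA=O(r^{-2})$, large semicircles do not contribute to the holonomy. So the solution on a line $\rho=\epsilon$ with $\Psi=I$ at $z=-\infty$ also has $\Psi=I$ at $z=+\infty$.

Let $\epsilon\to0$. Near rod $i$, including its ends, $e^{-2\omega}(A-A_i)$ is regular. By (\ref{cur}), $\rho\cJ$ is then bounded, and inside the rod
\be
\rho\cJ_\rho\to2n_im_i(z),\qquad n_i=(1,-A_i)^T,
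\ee
where $m_i(z)$ is a row vector with $m_in_i=1$. For $z<k$ the coefficient $\cA_z$ has an integrable bound independent of $\epsilon$. It tends to $0$ on the gaps and to $-n_im_i/(k-z)$ on the rods, so we may pass to the limit by dominated convergence. On rod $i$ the limit equation gives $\Psi n_i\propto k-z$. Hence crossing the rod multiplies $\Psi$ on the right by
\be
F_i(k)=I-\frac{n_i\mu_i}{k-a_i},\qquad \mu_i=\int_{a_i}^{b_i}m_i\,dz .
\ee
Thus $\Psi\to F_1\cdots F_j$ at $z=k$. For $z>k$ we use $\tilde\Psi=\Psi G^{-1}$, which obeys
\be\label{tilde}
d\tilde\Psi=-\frac12\tilde\Psi\left[(1+c)\cJ'+\frac\rho{r_k}*\cJ'\right],\qquad \cJ'=dG\,G^{-1}.
\ee
If $j=N$ there is no rod above $k$, and $\tilde\Psi$ is constant in the limit. So on the upper part of the axis $G$ is the rational function
\be\label{top}
G(0,k)=P(k)\equiv F_1(k)\cdots F_N(k),\qquad k>b_N .
\ee

We need the form of its residues. Suppose first that $\delta\ne0$, and let $\dagger$ denote the adjoint for $T={\rm diag}(1,\delta)$. For a column $\xi$ this means $\xi^\dagger=\xi^TT$. Then $G^\dagger=G$ and $\cJ'=\cJ^\dagger$. By (\ref{tilde}), $(\tilde\Psi^\dagger)^{-1}$ obeys above $k$ the same limit equation as $\Psi$ does below $k$. It follows that
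\be
P(k)=(F_{j+1}\cdots F_N)^\dagger\,G(0,k)\,(F_{j+1}\cdots F_N)\qquad\hbox{on gap }j .
\ee
Take $j=i-1$ and let $k$ increase to $a_i$. From (\ref{G}), $Gn_i=O(k-a_i)$ and
\[
n_i^\dagger Gn_i=e^{-\lambda_+f}\left[e^{2\omega}+\delta(A-A_i)^2\right]=c_i(a_i-k)+O((k-a_i)^2),
\]
with $c_i>0$. Hence $F_i^\dagger GF_i=-c_i\mu_i^\dagger\mu_i/(k-a_i)+O(1)$. The residue of $P$ at $a_i$ is therefore $-\xi_i\xi_i^\dagger$ for some real column $\xi_i=(u_i,v_i)^T$. With $X={\rm diag}(a_i)$ this says
\be\label{top2}
G(0,k)=I-V(k-X)^{-1}W,\qquad k>b_N .
\ee
If $\delta=0$, the rows of $G$ are $(e^{2U},0)$ and $(A,1)$. Then (\ref{top2}) follows directly from (\ref{top}): take $u=u_0$, whose components are non-zero, and read off $v_i$ from the residues of $A$.

The determinant of (\ref{top2}) is $\det(k-Y)/\det(k-X)$. It equals $e^{2U}$, so the eigenvalues of $Y$ are the $b_i$. By (\ref{axisS}), the matrix (\ref{Gmat}) built from these data also takes the values (\ref{top2}).

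Both matrices solve the elliptic system $\Delta G=\nabla G\cdot G^{-1}\nabla G$, so both are analytic for $\rho>0$ and near gap $N$. In an expansion $\sum G_n(z)\rho^{2n}$, the system determines $G_{n+1}$ from $G_0,\dots,G_n$. The two matrices therefore coincide.

For $\lambda_+\ne0$ this identifies $f$ and $A$, and then $\nu$. The data are admissible, because $H=e^{-\lambda_+f}>0$ and $\hat\nu$ is finite on the gaps. For $\lambda_+=0$ it identifies $A$, and the data are admissible because $H=1$ and $D_j=D_j^0$. The two functions $f$ then differ by a bounded harmonic function vanishing at infinity, so they agree as well. This proves statement 2.

\section{New black hole solutions}

In this section $\eta_2=-1$, so that $\delta=\lambda_+$, and $\lambda_-\ge0$.

\subsection{The binary solution}

Choose any two disjoint rods. Let $X={\rm diag}(a_1,a_2)$, and let $Y$ be ${\rm diag}(b_1,b_2)$ rotated through an angle $\vartheta$. Then $D_1=\cos^2\vartheta$, $\tr C>0$, and
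\be
\det C=(a_2-a_1)(b_2-b_1)(D_1-D_1^0).
\ee
Since $\lambda_-\ge0$, the balance condition
\be
\cos^2\vartheta=(D_1^0)^{\lambda_-/2}
\ee
can always be solved. It gives $D_1-D_1^0=D_1^0[(D_1^0)^{-\lambda_+/2}-1]$, which has the sign of $\lambda_+$. So $C$ has one positive eigenvalue and one eigenvalue of the sign of $\delta$. This is exactly what is needed to write $C=uu^T+\delta vv^T$ with real $u,v$. The data are admissible, after a rotation of $(u,\sqrt\delta\,v)$ if (\ref{Hcond}) requires it.

For $\lambda_+\to0$, take $u$ and $v$ along the eigenvectors of $C$. The ratio $\det C/\lambda_+$ has a positive limit, so $u$ and $v$ converge, and $\nu_1=0$ persists in the limit. Thus for every $\lambda_-\ge0$ two black holes can be balanced, whatever their rods.

\subsection{The symmetric dihole}

For two rods of half-length $b$ centered at $z=\pm L$, with $L>b$, the solution is very simple. Take
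\be
X=\begin{pmatrix}-b-d&\ell\\ \ell&-b+d\end{pmatrix},\quad
Y=\begin{pmatrix}b+d&\ell\\ \ell&b-d\end{pmatrix},\quad \ell^2+d^2=L^2 .
\ee
Here $D_1=\ell^2/L^2$ and $D_1^0=1-b^2/L^2$. With $s=\sqrt{\lambda_-/2}$, so that $\lambda_+=2(1-s^2)$, the balanced data are
\begin{gather}
d=L\left[1-\left(1-\frac{b^2}{L^2}\right)^{s^2}\right]^{1/2},\\
u=\left(\sqrt{2(b+d)},\,0\right),\qquad v=\left(0,\,\sqrt{\frac{b-d}{1-s^2}}\right).
\end{gather}
The vectors $w_1=e_1$ and $w_2=e_2'$ have non-zero first components because $\ell\ne0$, so (\ref{Hcond}) holds. The metric is even and $A$ is odd under $z\to-z$. The two holes are mirror images with opposite charges.

By (\ref{MQ}), $M=2b-|v|^2$. Bernoulli's inequality gives $d\ge sb$ for $s\le1$ and $d\le sb$ for $s\ge1$. In both cases $|v|^2\le b/(1+s)$, whence
\be
M\ge\frac{1+2s}{1+s}\,b>0 .
\ee
For $\lambda=0$ this is the phantom counterpart of the Einstein-Maxwell dihole of \cite{ET}, and its mass is given by $M^2=4L\,(L-\sqrt{L^2-b^2})$. Opposite phantom charges repel, and here they cancel the gravitational attraction exactly.

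\subsection{The $N$-body solutions}

Now let $\lambda_->0$ and $N\ge2$. Fix $X={\rm diag}(a_i)$ with arbitrary $a_1<\dots<a_N$, and put $(u,v)=\sqrt\epsilon\,(\hat u,\hat v)$ and $C=\epsilon\hat C$. Assume $\hat C_{ii}>0$ and $\hat u_i\ne0$ for all $i$. For small $\epsilon>0$ the data are admissible, since $b_i=a_i+\epsilon\hat C_{ii}+O(\epsilon^2)$, $D_j\to1$ and $w_i\to e_i$.

By orthogonality $D_j=\det(I-B^TB)$, where $B$ is the matrix of the $e_i\cdot e_l'$ with $i\le j<l$. First-order perturbation theory gives $e_i\cdot e'_l=\epsilon\hat C_{il}/(a_l-a_i)+O(\epsilon^2)$. Together with (\ref{D0}), this yields, up to $O(\epsilon^3)$,
\be
\ln D_j=-\epsilon^2\sum_{i\le j<l}\frac{\hat C_{il}^2}{(a_l-a_i)^2},\qquad
\ln D_j^0=-\epsilon^2\sum_{i\le j<l}\frac{\hat C_{ii}\hat C_{ll}}{(a_l-a_i)^2}\,.
\ee
The function $\ln(D_j/D_j^0)$ is analytic in $(\epsilon,\hat u,\hat v,\delta)$ and vanishes at $\delta=0$. By (\ref{strut}), $\epsilon^{-2}\nu_j$ is therefore analytic at $\epsilon=0$, also when $\lambda_+=0$. Using $\hat C_{ii}\hat C_{ll}-\hat C_{il}^2=\delta(\hat u_i\hat v_l-\hat u_l\hat v_i)^2$, we find
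\be\label{newt}
-\epsilon^{-2}\nu_j\big|_{\epsilon=0}=\sum_{i\le j<l}
\frac{\hat C_{ii}\hat C_{ll}-2(\hat u_i\hat v_l-\hat u_l\hat v_i)^2}{(a_l-a_i)^2}\,.
\ee

Choose $(\hat u_1,\hat v_1)=(1,0)$ and $(\hat u_l,\hat v_l)=\tau(t_l,1)$ for $l\ge2$. The right side of (\ref{newt}), divided by $\tau^2$, becomes
\be
\sum_{l>j}\frac{t_l^2-\lambda_-}{(a_l-a_1)^2}+O(\tau^2),\qquad j=1,\dots,N-1 .
\ee
At $\tau=0$ these $N-1$ functions vanish for $t_l=\sqrt{\lambda_-}$. Their Jacobian in $(t_2,\dots,t_N)$ is triangular, with non-zero diagonal because $\lambda_->0$. By the implicit function theorem they have a non-degenerate zero for small $\tau>0$. There $\hat u_l\ne0$ and $\hat C_{ll}=2\tau^2+O(\tau^4)>0$, as required.

Fix such a $\tau$. A second application of the implicit function theorem, now in $\epsilon$, gives exact solutions of $\nu_1=\dots=\nu_{N-1}=0$ for all small $\epsilon>0$. These are regular equilibria of $N$ non-extremal black holes, of total mass $M\simeq\epsilon/2>0$.

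The $N-1$ balance conditions are independent at these solutions. By (\ref{top2}), the $3N$ parameters $(a_i,u_i,v_i)$ are determined by the solution up to signs. After removing translations, the equilibria thus form a $2N$-parameter family.

\section{Struts and uniqueness}

\subsection{The case $\eta_1\lambda^2\ge1$}

Here $\lambda_+\ge2$ and $\lambda_-\le0$. The columns in (\ref{Dj}) are unit vectors, so Hadamard's inequality gives $D_j\le1$, with equality only if they are orthogonal. By the completeness theorem and (\ref{strut}), every configuration satisfies
\be
\nu_j=\frac{2\ln D_j-\lambda_-\ln D_j^0}{\lambda_+}\le\frac{|\lambda_-|}{\lambda_+}\ln D_j^0 .
\ee
There are two possibilities.
\begin{enumerate}
\item $\eta_1\lambda^2>1$. Then $\nu_j<0$ on every bounded gap, and no configuration with $N\ge2$ is balanced.
\item $\eta_1\lambda^2=1$. Balance requires $D_j=1$ for all $j$. Then $e_i\perp e'_l$ for all $i<l$, so $e'_i=\pm e_i$. Hence $C={\rm diag}(b_i-a_i)$ has rank $N$. But $C$ has rank at most two, so $N\le2$.
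\end{enumerate}

\subsection{The case $\eta_1=-1$, $\eta_2=+1$}

We adapt the maximum principle argument of \cite{HKWX}. The form $\sigma=d\gamma^2-d\varphi^2-e^{-2\omega}dA^2$ is non-positive on the kernel of $d\gamma$. So its smaller eigenvalue on the $(\rho,z)$ plane is non-positive, and its trace is at most the difference of its eigenvalues. By (\ref{nu}) this difference is $|\nabla\nu|/\rho$, and therefore
\be\label{sub}
\nu_{\rho\rho}+\nu_{zz}+|\nabla\nu|/\rho\ge0 .
\ee
The function $\nu$ tends to $-\infty$ inside the rods and to $0$ at infinity. Its upper limit at a rod end is its value on the adjacent gap. Let $\bar\nu\ge0$ be its largest value on the gaps. The strong maximum principle gives $\nu<\bar\nu$ for $\rho>0$.

Suppose that $\bar\nu$ is attained on a bounded gap. Since $\gamma\to-\infty$ at both ends of this gap, $\gamma_z=0$ at some point $z_*$, and there $\sigma_{zz}\le0$. From (\ref{nu}),
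\be\label{flat}
\bar\nu-\nu(\rho,z_*)=\tfrac12\rho^2\sigma_{zz}(0,z_*)+O(\rho^4)\le O(\rho^4).
\ee

We contradict this with a barrier. Choose $\ell>0$ so that $[z_*-\ell,z_*+\ell]$ lies inside the gap. On the rectangle $|z-z_*|\le\ell$, $0\le\rho\le1/\Lambda$, put
\be
\psi=\rho^2\chi(z)+\Lambda\rho^3,\qquad \chi=1-2(z-z_*)^2/\ell^2 .
\ee
Wherever $\psi>0$ we have $\psi_\rho>0$, and so, for large $\Lambda$,
\be\label{bar}
\psi_{\rho\rho}+\psi_{zz}-|\nabla\psi|/\rho\ge\rho\,(3\Lambda-|\chi'|+\rho\chi'')>0 .
\ee
On the sides $\rho=0$ and $|z-z_*|=\ell$ we have $\psi\le0$. On the fourth side $\bar\nu-\nu$ has a positive minimum. So $\bar\nu-\nu-\epsilon\psi\ge0$ on the boundary for some $\epsilon>0$.

At a negative interior minimum of this function we would have $\psi>0$, $\nabla\nu=-\epsilon\nabla\psi$ and $\nu_{\rho\rho}+\nu_{zz}\le-\epsilon(\psi_{\rho\rho}+\psi_{zz})$. This is incompatible with (\ref{sub}) and (\ref{bar}). Hence $\bar\nu-\nu(\rho,z_*)\ge\epsilon\rho^2$, which contradicts (\ref{flat}).

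Thus $\bar\nu$ is attained only on the semi-infinite gaps. So $\bar\nu=0$, and $\nu_j<0$ on every bounded gap, for every $\lambda$. Together with section 3 and subsection 4.1, this proves statement 3.

\subsection{Horizons at the same potential}

We now drop axial symmetry and allow all couplings. Let the exterior slice be connected, with one asymptotically flat end and a compact boundary made of bifurcation surfaces. The spatial metric $e^{-2\gamma}h$, the lapse $e^\gamma$, $\varphi$ and $A$ are smooth up to the boundary, where the lapse has a simple zero. Assume that $A=A_1+O(e^{2\gamma})$ there, with the same constant $A_1$ on all components. The argument extends the classical Weyl-Majumdar relation between the potentials.

We shall use that an $h$-harmonic function which is smooth up to the boundary and decays at infinity must vanish. This follows by integration by parts, since the horizon term carries a factor $e^\gamma$.

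If $A_1=0$, the maximum principle gives $A=0$. Then $\varphi=0$, and the solution is vacuum. If $A_1\ne0$, consider
\be
\Xi=e^{2\omega}-(1-A/A_1)(1+\delta A_1A).
\ee
The equations (\ref{fe}) give $\Delta\omega=-\delta e^{-2\omega}|\nabla A|^2$, and hence $\nabla\cdot(e^{-2\omega}\nabla\Xi)=0$. As $\Xi$ vanishes on the horizons and at infinity, $\Xi=0$.

The maximum principle also gives $0<A/A_1<1$ in the interior. Since $1-A/A_1=O(e^{2\gamma})$, the factor $1+\delta A_1A$ is then positive up to the boundary. Define
\be
f=\frac{\ln(1+\delta A_1A)}{\lambda_+},\qquad
U=\omega-\lambda_+f=\frac12\ln\frac{1-A/A_1}{1+\delta A_1A},
\ee
with $f=-\eta_2A_1A$ if $\lambda_+=0$. Then $dU$ is a constant multiple of $e^{-2\omega}dA$, so $\Delta U=0$. It follows that $\Delta f=\eta_2e^{-2\omega}|\nabla A|^2$. For $\lambda_+=0$ this comes from $\Delta A=2\nabla\omega\cdot\nabla A$.

Thus $\varphi+\eta_1\lambda f$ is harmonic and smooth up to the boundary, so it vanishes. This gives $\gamma=U+f$ and (\ref{red}). Finally, $U+\omega=\ln(1-A/A_1)$ implies $df\,d(U+\omega)=\eta_2e^{-2\omega}dA^2$, so that ${\rm Ric}(h)=2\,dU^2$.

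In both cases (with $U=\gamma$ in the first), $e^{2U}dt^2-e^{-2U}h$ is a static, asymptotically flat vacuum metric whose inner boundary consists of non-degenerate horizons. By the theorem of Bunting and Masood-ul-Alam \cite{BM}, any such metric is the exterior Schwarzschild metric. All the fields are functions of $U$, so the solution is (\ref{sol}) with $N=1$. This proves statement 1.

\section{Conclusions}

We have obtained all static, axisymmetric, purely electric configurations of non-degenerate black holes in phantom EMD theory, and decided for every coupling how many holes can be in equilibrium. The whole balance problem reduces to the conditions $D_j=(D_j^0)^{\lambda_-/2}$, and to their limit at $\lambda_+=0$.

A phantom dilaton alone never produces equilibrium. A phantom Maxwell field does so precisely when $\eta_1\lambda^2\le1$. Below this threshold black hole uniqueness fails for every number of horizons, at the threshold only binaries survive, and above it all struts are attractive. Unlike the multicenter solutions of \cite{ACFR}, the new equilibria have non-zero temperatures and finite horizon areas, and they exist for continuous ranges of the coupling. The spherical non-degenerate black holes of \cite{GR,CFR} are the only ones with a connected horizon, without any assumption of spatial symmetry.

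Our non-existence results for horizons at different potentials use axial symmetry, and we have not excluded equilibria without it. Degenerate horizons, dyonic charges and the stability of the new solutions have not been treated.

\end{document}
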